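\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bast}{\mathbin{\overline{*}}}
\newcommand{\hone}{\mathfrak{h}^{1}}
\newcommand{\hpos}{\mathfrak{h}^{1}_{>0}}

\begin{document}

\title[A short proof of the quadratic relations for $q$MZV]
{A short proof of the quadratic relations for \\ a $q$-analogue of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Takeyama's $q$-analogue of Kawashima's relation
for multiple zeta values.
One telescoping sum shows that the generating series of the values in question satisfy
first-order $q$-difference equations, and the relation then follows from the Leibniz rule.
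The argument is purely formal, and needs no interpolation theory, duality formula or
$q$-hypergeometric summation.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the quadratic relations which
Takeyama \cite{T} found for a $q$-analogue of multiple zeta values ($q$MZV's).

We begin with the definition \cite{Bnote, Z}.
Write $[m]:=(1-q^{m})/(1-q)$.
To positive integers $k_{1}, \ldots , k_{r}$ with $k_{1}\ge 2$ one attaches the $q$MZV
\begin{align}
\zeta_{q}(k_{1}, \ldots , k_{r}):=\sum_{m_{1}>\cdots >m_{r}>0}\,
\prod_{i=1}^{r}\frac{q^{(k_{i}-1)m_{i}}}{[m_{i}]^{k_{i}}}
\quad \in \mathbb{Q}[[q]].
\label{eq:def-qMZV}
\end{align}
The sum also converges locally uniformly in the disc $|q|<1$,
so a formal identity among $q$MZV's holds at every point of that disc.
Its limit as $q \nearrow 1$ is the multiple zeta value (MZV).

Kawashima \cite{Kaw} obtained a large family of quadratic relations for MZV's
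from the theory of Newton series.
Kaneko and Yamamoto \cite{KY} later deduced it from the double shuffle relation,
the regularization theorem and duality, and
Kaneko, Xu and Yamamoto \cite{KXY} from a regularization theorem of Hurwitz type.
A version for certain finite sums is in \cite[Section 5]{HMSW}.

The $q$-analogue is \cite[Theorem 4.6]{T}, restated as Theorem \ref{thm:main} below.
The original proof, which is the only one we know of, has four ingredients:
Bradley's duality formula for finite multiple harmonic $q$-series \cite{B};
interpolation and product formulas for $q$-Newton series;
a map $d_{q}$ converting non-strict $q$-sums to strict ones;
and an automorphism $\Psi$ which brings the resulting relation into its final form.
Later work allows one to shorten the first two.
Seki and Yamamoto \cite{SY} proved Bradley's formula by connected sums.
Takeyama and Tsuruta \cite{TT} showed that the relevant $q$-Newton series are analytic in a disc
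and applied the identity theorem to them, a device which can replace the product formula.
The proof given here uses none of the four ingredients, and no analysis.

It goes as follows.
For each word $w$ in letters $z_{1}, z_{2}, \ldots$ we collect the $q$MZV's
occurring in the relation into a generating series $F_{w}(t)$.
The relation says that $F_{w_{1}}F_{w_{2}}=F_{w_{1}\bast w_{2}}$,
where $\bast$ is the harmonic product for non-strict sums.
Put $(\sigma f)(t):=f(qt-1)$ and $\Delta:=\sigma-1$.
A telescoping sum gives
\begin{align}
\Delta F_{z_{k}w}=\omega^{k}\,\sigma F_{w}, \qquad \omega:=\frac{1}{1-qt}-(1-q).
\label{eq:intro-difference}
\end{align}
Under this equation the three terms of the Leibniz rule
\begin{align}
\Delta(fg)=\Delta f\cdot\sigma g+\sigma f\cdot\Delta g-\Delta f\cdot\Delta g
\label{eq:Leibniz}
\end{align}
become the three terms in the recursive definition of $\bast$, and an induction ends the proof.

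Several of the ideas come from earlier work.
Up to a change of variable and of basis, $F_{w}$ is Takeyama's $q$-analogue of
the Kawashima function, and the plan of proving that it is multiplicative is Kawashima's.
For $q=1$ the equation \eqref{eq:intro-difference} is due to Yamamoto \cite[Section 2.5]{Y},
who derived it from an integral representation.
Our telescoping sum is of the same kind as those in \cite[Section 3]{SY}
(see Remark \ref{rem:Bradley}).
Difference equations are also the tool in Kawashima's proof of Bradley's formula \cite{Kaw-q}
and in Hirose's confluence relations for $q$MZV's \cite{Hi},
and the link between summation by parts and harmonic products is classical \cite{GK, Ho}.
What we add is that \eqref{eq:intro-difference} can be read off directly from
the defining series, and that it suffices for the theorem.

Section \ref{sec:words} sets up the notation needed to state the relations.
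In Section \ref{sec:difference} we introduce the generating series and compute their differences.
The relations are proved in Section \ref{sec:relations}.
No result from the literature is used in the proofs.

\section{Words and finite multiple harmonic $q$-series}\label{sec:words}

\subsection{Operations on words}

Put $\mathcal{C}:=\mathbb{Q}[\hbar]$, and let $\hbar$ act on power series in $q$ as $1-q$.
In the free algebra $\mathcal{C}\langle x, y\rangle$ set $z_{k}:=x^{k-1}y$ for $k \ge 1$, and
\begin{align*}
\hpos:=\mathcal{C}\langle x, y\rangle y, \qquad \hone:=\mathcal{C}\oplus\hpos.
\end{align*}
The words $z_{k_{1}}\cdots z_{k_{r}}$ $(r \ge 0)$ form a basis of $\hone$.
The number $r$ is called the {\it depth}, and $1$ denotes the empty word.

We need three $\mathcal{C}$-bilinear products from \cite{T}.
The products $*_{+}$ and $\bast$ on $\hone$ have unit $1$,
the product $\circledast_{q}$ is defined on $\hpos$, and
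\begin{align}
z_{i}u*_{+}z_{j}v&=z_{i}(u*_{+}z_{j}v)+z_{j}(z_{i}u*_{+}v)+(z_{i+j}+\hbar z_{i+j-1})(u*_{+}v),
\label{eq:def-plus} \\
z_{i}u\bast z_{j}v&=z_{i}(u\bast z_{j}v)+z_{j}(z_{i}u\bast v)-z_{i+j}(u\bast v),
\label{eq:def-bar} \\
z_{i}u\circledast_{q}z_{j}v&=z_{i+j}(u*_{+}v)
\label{eq:def-circle}
\end{align}
for $i, j \ge 1$ and $u, v \in \hone$.

We also need two $\mathcal{C}$-linear maps $\phi$ and $d$ on $\hpos$.
Both keep the final letter $y$ of a word.
In all other positions, $\phi$ interchanges $x$ and $y$, while $d$ replaces $y$ by $x+y$.
These are the maps so named in \cite{T}.
Indeed, the non-final $y$'s of $z_{k_{1}}\cdots z_{k_{r}}$ stand at the positions
$k_{1}+\cdots +k_{j}$ $(1\le j<r)$, and $\phi$ passes to the complementary set;
and we have $d(z_{i})=z_{i}$ and $d(z_{i}w)=z_{i}\,d(w)+x^{i}d(w)$ for $w \in \hpos$.
Only the composite $\theta:=d\phi$ will occur. It satisfies
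\begin{align}
\theta(y)=y, \qquad \theta(yw)=x\,\theta(w), \qquad \theta(xw)=(x+y)\,\theta(w)
\qquad (w \in \hpos).
\label{eq:theta}
\end{align}

\subsection{Finite sums}

For $k, m \ge 1$ put $I_{k}(m):=q^{(k-1)m}/[m]^{k} \in \mathbb{Q}[[q]]$.
For $m \ge 0$ and a non-empty word $u=z_{k_{1}}\cdots z_{k_{r}}$ set
\begin{align*}
a_{u}(m):=\sum_{m=m_{1}>\cdots >m_{r}>0}I_{k_{1}}(m_{1})\cdots I_{k_{r}}(m_{r}),
\end{align*}
and for the empty word set $a_{1}(m):=\delta_{m, 0}$.
Extend this $\mathcal{C}$-linearly to $u \in \hone$, and
write $A_{u}(m):=\sum_{j=0}^{m-1}a_{u}(j)$ for $m \ge 1$.
(The argument $m$ is shifted by one from that in \cite{T}.)
Then $A_{1}(m)=1$, and for $m \ge 1$ we have
\begin{align}
a_{z_{k}u}(m)=I_{k}(m)A_{u}(m), \qquad a_{xw}(m)=\frac{q^{m}}{[m]}\,a_{w}(m)
\qquad (u \in \hone,\ w \in \hpos).
\label{eq:a-recursion}
\end{align}
For $w \in x\hpos$ we put $\zeta_{q}(w):=\sum_{m \ge 1}a_{w}(m)$.
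On words this is \eqref{eq:def-qMZV}.

The next lemma is the usual harmonic product rule, which explains the definition of $\circledast_{q}$.

\begin{lem}\label{lem:circle}
For $w_{1}, w_{2} \in \hpos$ and $m \ge 1$,
$a_{w_{1}\circledast_{q}w_{2}}(m)=q^{m}a_{w_{1}}(m)\,a_{w_{2}}(m)$.
\end{lem}

\begin{proof}
Splitting a product of two sums according to which has the larger outer index, we get
\begin{align*}
(A_{z_{i}u}A_{z_{j}v})(m)=\sum_{l=1}^{m-1}
\bigl(I_{i}A_{u}A_{z_{j}v}+I_{j}A_{z_{i}u}A_{v}+I_{i}I_{j}A_{u}A_{v}\bigr)(l).
\end{align*}
Here $I_{i}I_{j}=I_{i+j}+(1-q)I_{i+j-1}$, because $1=q^{l}+(1-q)[l]$.
By \eqref{eq:def-plus} and induction on the total depth, $A_{u}A_{v}=A_{u*_{+}v}$.
The lemma now follows from \eqref{eq:def-circle}, \eqref{eq:a-recursion} and
$I_{i+j}(m)=q^{m}I_{i}(m)I_{j}(m)$.
\end{proof}

\section{A $q$-difference equation for generating series}\label{sec:difference}

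We work in the ring $\mathcal{A}:=\mathbb{Q}[t][[q]] \subset \mathbb{Q}[[q, t]]$ of
power series in $q$ whose coefficients are polynomials in $t$, with the $q$-adic topology.
The substitution $(\sigma f)(t):=f(qt-1)$ is a continuous
$\mathbb{Q}[[q]]$-algebra endomorphism of $\mathcal{A}$.
Put $\Delta:=\sigma-1$, and let $\omega \in \mathcal{A}$ be as in \eqref{eq:intro-difference}.
Expanding $fg=(\sigma f-\Delta f)(\sigma g-\Delta g)$ gives the Leibniz rule \eqref{eq:Leibniz}.

\begin{lem}\label{lem:unique}
If $f \in \mathcal{A}$ satisfies $\Delta f=0$ and vanishes at $t=0$, then $f=0$.
\end{lem}

\begin{proof}
Otherwise let $p(t)q^{N}$ be the lowest non-zero term of $f$.
The coefficient of $q^{N}$ in $\Delta f$ is $p(-1)-p(t)$, so $p$ is constant.
As $p(0)=0$, this is a contradiction.
\end{proof}

For $m \ge 0$ and $u \in \hone$ define
\begin{align*}
b_{m}:=\prod_{j=1}^{m}\frac{q\,(t+[j-1])}{[j]}, \qquad
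L_{u}:=\sum_{m \ge 0}a_{u}(m)\,b_{m}.
\end{align*}
In particular $L_{1}=b_{0}=1$.
Since $b_{m} \in q^{m}\mathcal{A}$, each sum in this section has only finitely many non-zero terms
modulo any power of $q$, and may be rearranged freely.

\begin{prop}\label{prop:expand}
For $w \in \hpos$ we have
$L_{w}=\sum_{n \ge 1}\zeta_{q}(w\circledast_{q}z_{1}^{n})\,t^{n}$.
\end{prop}

\begin{proof}
For $m \ge 1$,
\begin{align*}
b_{m}=q^{m}\frac{t}{[m]}\prod_{j=1}^{m-1}\left(1+\frac{t}{[j]}\right)
=q^{m}\sum_{n \ge 1}a_{z_{1}^{n}}(m)\,t^{n}.
\end{align*}
Multiply by $a_{w}(m)$, apply Lemma \ref{lem:circle} and sum over $m$.
\end{proof}

The main step of the paper is the following.

\begin{prop}\label{prop:L-difference}
For $w \in \hpos$ and $u \in \hone$ we have
\begin{align*}
\Delta L_{xw}=\omega\,\sigma L_{w}, \qquad \Delta L_{yu}=-\omega L_{u}.
\end{align*}
\end{prop}

It rests on two identities of Pascal type.

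\begin{lem}\label{lem:Pascal}
For $m \ge 1$ we have
\begin{align*}
\sigma b_{m}=q^{m}(b_{m}-b_{m-1}), \qquad \Delta b_{m}=[m]\,\omega\,(b_{m}-b_{m-1}).
\end{align*}
\end{lem}

\begin{proof}
Put $s:=qt-1$, which is a unit of $\mathcal{A}$.
Since $q(t+[j-1])=s+[j]$, we have $b_{m}=\prod_{j=1}^{m}(s+[j])/[j]$. Hence
\begin{align*}
b_{m}-b_{m-1}=\frac{s}{[m]}\,b_{m-1}=\prod_{j=1}^{m}\frac{s+[j-1]}{[j]}.
\end{align*}
The last product multiplied by $q^{m}$ is $\sigma b_{m}$, which proves the first identity.
The display also gives $b_{m}=(1+[m]/s)(b_{m}-b_{m-1})$.
Subtracting this from the first identity we get the second,
because $q^{m}-1-[m]/s=[m]\,\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L-difference}]
By \eqref{eq:a-recursion} and Lemma \ref{lem:Pascal},
\begin{align*}
\Delta L_{xw}&=\sum_{m \ge 1}a_{w}(m)\,\frac{q^{m}\Delta b_{m}}{[m]}
=\omega\sum_{m \ge 1}a_{w}(m)\,\sigma b_{m}=\omega\,\sigma L_{w}, \\
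\Delta L_{yu}&=\sum_{m \ge 1}A_{u}(m)\,\frac{\Delta b_{m}}{[m]}
=\omega\sum_{j \ge 0}a_{u}(j)\sum_{m>j}(b_{m}-b_{m-1})=-\omega L_{u}.
\end{align*}
In the last step the inner sum telescopes to $-b_{j}$, since $b_{m} \to 0$ in $\mathcal{A}$.
\end{proof}

\section{The quadratic relations}\label{sec:relations}

\subsection{The product rule}

Define a $\mathcal{C}$-linear map $\hone \to \mathcal{A}$, $w \mapsto F_{w}$, by
\begin{align*}
F_{1}:=1, \qquad F_{w}:=-L_{\theta(w)} \quad (w \in \hpos).
\end{align*}
Proposition \ref{prop:expand} says that
\begin{align}
F_{w}=-\sum_{n \ge 1}\zeta_{q}(d(\phi(w))\circledast_{q}z_{1}^{n})\,t^{n}
\qquad (w \in \hpos).
\label{eq:F-expand}
\end{align}

\begin{prop}\label{prop:F-difference}
For $k \ge 1$ and $u \in \hone$ we have $\Delta F_{z_{k}u}=\omega^{k}\,\sigma F_{u}$.
\end{prop}

\begin{proof}
By \eqref{eq:theta} and Proposition \ref{prop:L-difference} we have $\Delta F_{y}=\omega$ and,
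for $w \in \hpos$,
\begin{align*}
\Delta F_{yw}&=-\Delta L_{x\theta(w)}=\omega\,\sigma F_{w}, \\
\Delta F_{xw}&=-\Delta L_{(x+y)\theta(w)}=\omega\,(\sigma F_{w}-F_{w})=\omega\,\Delta F_{w}.
\end{align*}
Therefore $\Delta F_{x^{k-1}yu}=\omega^{k-1}\Delta F_{yu}=\omega^{k}\,\sigma F_{u}$.
\end{proof}

\begin{prop}\label{prop:product}
For $w_{1}, w_{2} \in \hone$ we have $F_{w_{1}}F_{w_{2}}=F_{w_{1}\bast w_{2}}$.
\end{prop}

\begin{proof}
By bilinearity we may take $w_{1}$ and $w_{2}$ to be words, and we use induction on their total depth.
There is nothing to prove if one of them is empty, so let $w_{1}=z_{i}u$ and $w_{2}=z_{j}v$.
Then
\begin{align*}
\Delta(F_{w_{1}}F_{w_{2}})
&=\omega^{i}\,\sigma(F_{u}F_{w_{2}})+\omega^{j}\,\sigma(F_{w_{1}}F_{v})
-\omega^{i+j}\,\sigma(F_{u}F_{v}) \\
&=\omega^{i}\,\sigma F_{u\bast w_{2}}+\omega^{j}\,\sigma F_{w_{1}\bast v}
-\omega^{i+j}\,\sigma F_{u\bast v} \\
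&=\Delta F_{w_{1}\bast w_{2}}.
\end{align*}
The first line is \eqref{eq:Leibniz} with Proposition \ref{prop:F-difference},
the second is the induction hypothesis, and
the third is \eqref{eq:def-bar} with Proposition \ref{prop:F-difference}.
By \eqref{eq:F-expand}, both $F_{w_{1}}F_{w_{2}}$ and $F_{w_{1}\bast w_{2}}$ vanish at $t=0$.
They are therefore equal by Lemma \ref{lem:unique}.
\end{proof}

\subsection{Takeyama's relation}

It remains to compare coefficients.

\begin{thm}[Takeyama]\label{thm:main}
Let $w_{1}, w_{2} \in \hpos$ and $n \ge 1$. Then
\begin{multline*}
\zeta_{q}(d(\phi(w_{1}\bast w_{2}))\circledast_{q}z_{1}^{n}) \\
+\sum_{\substack{k+l=n \\ k, l \ge 1}}
\zeta_{q}(d(\phi(w_{1}))\circledast_{q}z_{1}^{k})\,
\zeta_{q}(d(\phi(w_{2}))\circledast_{q}z_{1}^{l})=0.
\end{multline*}
\end{thm}

\begin{proof}
By \eqref{eq:F-expand} the left hand side is the coefficient of $t^{n}$ in
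$F_{w_{1}}F_{w_{2}}-F_{w_{1}\bast w_{2}}$, which is zero by Proposition \ref{prop:product}.
\end{proof}

Since $w\circledast_{q}z_{1}=xw$, the case $n=1$ is the linear relation \cite[Corollary 4.7]{T}.

\begin{cor}
If $w_{1}, w_{2} \in \hpos$, then $\zeta_{q}(x\,d(\phi(w_{1}\bast w_{2})))=0$.
\end{cor}

\begin{rem}
Kawashima's relation for MZV's is the limit of Theorem \ref{thm:main} as $q \nearrow 1$,
so it is reproved as well.
To justify the limit, note that for $0<q<1$ we have $q^{m} \le e^{-m(1-q)}$ and
\begin{align*}
\frac{1}{[m]}=\frac{q^{m}}{[m]}+(1-q) \le \frac{1+m(1-q)}{m}.
\end{align*}
Hence the summand of \eqref{eq:def-qMZV} is at most $C\,m_{1}^{-k_{1}}\cdots m_{r}^{-k_{r}}$
with $C=\sup_{\lambda \ge 0}e^{-\lambda}(1+\lambda)^{k_{1}+\cdots +k_{r}}$,
and dominated convergence applies.
\end{rem}

\begin{rem}\label{rem:Bradley}
Bradley's formula, which is an input in \cite{T}, is a by-product here.
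At $t=-[N-1]$ we have $qt-1=-[N]$ and $\omega=q^{N}/[N]$.
Proposition \ref{prop:F-difference} therefore gives, by induction on $r$ and $N$,
\begin{align*}
F_{z_{k_{1}}\cdots z_{k_{r}}}(-[N])=\sum_{N \ge m_{1} \ge \cdots \ge m_{r} \ge 1}\,
\prod_{i=1}^{r}\left(\frac{q^{m_{i}}}{[m_{i}]}\right)^{k_{i}}.
\end{align*}
This is the duality formula of \cite{B}, written with the summands $(q^{m}/[m])^{k}$
in place of $q^{m}/[m]^{k}$.
The automorphism $\Psi$ of \cite{T} is the change of basis between these two families of summands.
The difference equation produces the former directly, which is why $\Psi$ is not needed.
\end{rem}

\end{document}
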